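\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\M}{\mathcal{M}}
\newcommand{\NTA}{\mathrm{NTA}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\rep}{\mathsf{repeat}}
\newcommand{\grow}{\mathsf{grow}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\alarm}{\mathsf{alarm}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}

\title{One-clock synthesis problems via recursive inseparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lasota, Lehaut, Parreaux and Pi\'orkowski proved that eight synthesis problems for timed B\"uchi--Landweber games are undecidable for winning conditions given by one-clock automata. They use four reductions, from four undecidable problems about timed automata and lossy counter machines.

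We give a short proof that starts from ordinary counter machines and uses a single encoding. For each owner of the winning condition we build a game in which one player has a winning controller if the machine accepts, and the other has one if it rejects. Acceptance and rejection are recursively inseparable, so all eight problems are undecidable. The same encoding covers the case that the original paper proves for reachability conditions, with or without the 1-resetting extension used there.
\end{abstract}

\section{Introduction}

Timed automata \cite{AD94} are finite automata equipped with clocks. Unlike finite automata, they cannot in general be determinised or complemented. Even with one clock, their universality over infinite words is undecidable \cite{ADOW05,LW08}.

\paragraph{Timed games and synthesis problems.}
Clemente, Lasota and Pi\'orkowski \cite{CLP20} introduced a timed version of the games of B\"uchi and Landweber \cite{BL69}. One player, Timer, chooses letters and delays, and the other, Monitor, replies with letters. A nondeterministic timed automaton describes the plays won by one of them, the \emph{owner}. One asks whether a designated player, the \emph{agent}, has a winning strategy, or a winning finite-memory controller. These three binary choices give eight decision problems.

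The problem treated in \cite{CLP20} is to find a controller for Monitor when Timer is the owner. It is shown there to be decidable if the number of clocks of the controller is fixed. For the unrestricted problem, \cite[Theorem~6.1]{CLP20} states undecidability for one-clock conditions, in a framework that admits $\varepsilon$-transitions, and \cite{Pio22} proves it for two-clock conditions.

Lasota, Lehaut, Parreaux and Pi\'orkowski \cite{LLPP26} then proved all eight problems undecidable for one-clock conditions. They reduce from universality \cite{LW08} and sampled universality \cite{AKY07} of one-clock automata, and from repeated reachability and boundedness of lossy counter machines \cite{May03,Sch10}. The last two reductions use different encodings. The last one also needs \emph{1-resetting} automata, whose clocks return to $0$ whenever they reach $1$.

\paragraph{Contribution.}
We reprove the undecidability theorem of \cite{LLPP26} without using any result on lossy machines or any undecidability result on timed automata. Two observations make the proof short.

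First, the four problems with a given owner can be treated together. We build a game in which Timer has a winning controller if a given counter machine accepts, and Monitor has one if it rejects. An algorithm for any of the four problems would then separate acceptance from rejection. Thus it suffices to exhibit winning controllers, and machines that run forever can be ignored.

Second, one encoding serves both owners. Each unit of a counter is a letter that carries both its old and its new role. The instructions of the machine then become an untimed regular condition, and time only serves to match a letter with its copy one time unit later. Checking this matching backwards permits losses, and checking it forwards permits gains. Either way the errors eventually stop. Timer uses the same controller in both games, and Monitor needs only one kind of alarm.

In one of the eight cases \cite{LLPP26} obtains undecidability for 1-resetting \emph{reachability} conditions. A small change to our second game recovers this, and also gives it for ordinary reachability conditions.

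Several ingredients are known, and we prove the instances we need. Copying letters at distance one goes back to Alur and Dill \cite{AD94}. Restarting a machine on a budget until losses cease is due to Mayr \cite{May03}; see also \cite{Sch10}. Detecting unboundedly many gains through a monotone sequence of timestamps follows Abdulla, Deneux, Ouaknine and Worrell \cite{ADOW05}. The protocol in which Monitor reports errors and loses on a false report comes from \cite{CLP20,Pio22,LLPP26}, and the interval argument of Section~\ref{sec:reach} is adapted from \cite{LLPP26}. Contrasting accepting with rejecting machines is a classical device, used for instance in \cite{CL19} for a separability problem.

\paragraph{Outline.}
Section~\ref{sec:problems} states the results, and Section~\ref{sec:machines} sets up the encoding. Sections~\ref{sec:monitor} and~\ref{sec:timer} each treat one owner. Section~\ref{sec:reach} deals with reachability conditions.

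\section{Timed synthesis problems}\label{sec:problems}

The definitions are those of \cite{LLPP26}.

\paragraph{Timed automata.}
A \emph{timed word} is a finite or infinite sequence $(a_1,t_1)(a_2,t_2)\cdots$ of letters with rational timestamps $0\le t_1\le t_2\le\cdots$. Its \emph{delays} are the differences $t_i-t_{i-1}$, where $t_0=0$. A \emph{timed automaton} is a nondeterministic finite automaton with clocks, which start at $0$ and advance with time. A transition reads a letter, tests a \emph{guard}, and resets some clocks. A guard is a conjunction of comparisons of a clock with a natural number. The automaton is \emph{deterministic} if it has one initial location and, for each location and letter, the guards partition the clock valuations.

We write $\NTA_1$ for the one-clock automata with B\"uchi acceptance. Their languages are effectively closed under union, and under intersection with $\omega$-regular conditions on the letters. For a set $V$ of finite timed words, $\mathrm{Reach}(V)$ consists of the infinite timed words with a prefix in $V$. It is a \emph{reachability $\NTA_1$} language if a one-clock automaton recognises $V$. In the \emph{1-resetting} semantics, clock values are replaced by their fractional parts before each guard is tested.

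\paragraph{Timed games.}
In every round Timer chooses a letter and a nonnegative rational delay, and then Monitor chooses a letter. Each player has a finite alphabet. The resulting \emph{play} is an infinite timed word over the product alphabet. The owner wins if the play is accepted by a given automaton, and the other player wins otherwise.

A \emph{strategy} chooses a player's next move from the moves made so far. A \emph{controller for Monitor} is a strategy computed by a deterministic timed automaton, with any number of clocks, that reads Timer's moves and outputs a letter on each transition. A \emph{controller for Timer} consists of a first move and a deterministic finite automaton that reads Monitor's letters and outputs a letter and a delay on each transition. \emph{Reactive synthesis} asks whether the agent has a winning strategy. \emph{Church synthesis} asks whether the agent has a winning controller.

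\paragraph{Summary of results.}
The next two theorems contain all the undecidability results of \cite{LLPP26}.

\begin{theorem}\label{thm:main}
For every choice of the owner and the agent, reactive synthesis and Church synthesis are undecidable for $\NTA_1$ winning conditions.
\end{theorem}

\begin{theorem}\label{thm:reach}
If Timer is the owner and Monitor is the agent, Church synthesis is undecidable for reachability $\NTA_1$ winning conditions. The same holds when conditions and controllers have the 1-resetting semantics.
\end{theorem}

\section{Counter machines}\label{sec:machines}

A \emph{counter machine} $\M$ has a finite set $C$ of counters and a finite set of states, among them an initial state $s_0$ and two halting states $\acc$ and $\rej$. Its instructions have the form $(s,\mathit{op},s')$, where $\mathit{op}$ is an increment $c{+}{+}$, a decrement $c{-}{-}$ (enabled if $c>0$), or a test $c{=}0$. No instruction leaves a halting state, and in every other configuration exactly one instruction is enabled. The \emph{run} of $\M$ starts in $s_0$ with all counters zero. The machine \emph{accepts} if the run reaches $\acc$, and \emph{rejects} if it reaches $\rej$.

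We use one textbook fact. It is Kleene's theorem on recursively inseparable sets \cite{Kle52}, combined with Minsky's simulation of Turing machines \cite{Min67}.

\begin{fact}\label{fact}
No algorithm terminates on every counter machine, answers yes on all those that accept, and answers no on all those that reject. In particular, halting is undecidable.
\end{fact}

Sections~\ref{sec:monitor} and~\ref{sec:timer} establish the following.

\begin{proposition}\label{prop:main}
Given a counter machine $\M$ and a choice of the owner, one can compute a game with an $\NTA_1$ winning condition in which Timer has a winning controller if $\M$ accepts, and Monitor has a winning controller if $\M$ rejects.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A controller is a strategy, and the two players cannot both have winning strategies. So each of the four problems with the chosen owner has one answer whenever $\M$ accepts, and the opposite answer whenever $\M$ rejects. By Fact~\ref{fact} it is undecidable.
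\end{proof}

\paragraph{Encoding of runs.}
Fix $\M$. We simulate it with tokens, each coloured by a counter or by an extra colour $p$, for ``pool''. The value of a counter is the number of tokens of its colour. The simulation restarts when $\M$ accepts. It also restarts when the pool is empty, and in that case it receives one more token.

Let $\Gamma=C\cup\{p\}$. The alphabet $\Sigma$ consists of tokens and headers. A \emph{token} is a pair $(a,b)\in\Gamma\times\Gamma$, with \emph{old colour} $a$ and \emph{new colour} $b$, or the \emph{fresh} token $(\bot,p)$, which has only a new colour. A \emph{header} is an instruction of $\M$, the triple $(\acc,\rep,s_0)$, or a triple $(s,\grow,s_0)$ for any state $s$. A \emph{block} is a header followed by a word of tokens as in this table, where $D=\{(a,a)\mid a\in\Gamma\}$.
\[
\begin{array}{l|l}
\text{header} & \text{tokens}\\ \hline
(s,c{+}{+},s') & D^*\,(p,c)\,D^*\\
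(s,c{-}{-},s') & D^*\,(c,p)\,D^*\\
(s,c{=}0,s') & (D\setminus\{(c,c)\})^*\\
(\acc,\rep,s_0) & (\Gamma\times\{p\})^*\\
(s,\grow,s_0) & (C\times\{p\})^*\,(\bot,p)
\end{array}
\]
Blocks of the last two kinds are \emph{restarts}. A word is \emph{well-formed} if it is a finite or infinite concatenation $B_1B_2\cdots$ of blocks whose headers form a path from $s_0$. It is \emph{good} if moreover it has infinitely many $\rep$ blocks and finitely many $\grow$ blocks. The good words form an $\omega$-regular language, and the finite prefixes of well-formed words form a regular one. We apply these terms to timed words by ignoring the timestamps.

The \emph{size} $|B|$ of a block is its number of tokens. The vectors $\old(B),\new(B)\in\mathbb{N}^\Gamma$ count its old and new colours. Let $B_0$ be a dummy block without tokens. In a well-formed word, a block $B_k$ is
\[
\text{\emph{lossy} if }\old(B_k)\le\new(B_{k-1}),\qquad
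\text{\emph{gainy} if }\old(B_k)\ge\new(B_{k-1}),
\]
and \emph{exact} if it is both. Put $g_k=1$ if $B_k$ is a $\grow$ block, and $g_k=0$ otherwise. The entries of $\old(B_k)$ sum to $|B_k|-g_k$, and those of $\new(B_{k-1})$ sum to $|B_{k-1}|$. This gives:
\begin{itemize}
\item[(A)] If $B_k$ is lossy then $|B_k|\le|B_{k-1}|+g_k$, and if it is gainy then $|B_k|\ge|B_{k-1}|+g_k$. In both cases equality holds if and only if $B_k$ is exact.
\end{itemize}
The \emph{source} of a block $B$ is the configuration of $\M$ formed by the first state of its header and the restriction of $\old(B)$ to $C$. Its \emph{target} is formed likewise from the second state and $\new(B)$. The target of a restart is the initial configuration, and the target of any other block is the successor of its source. The source of an exact block is the target of the preceding one. By induction:
\begin{itemize}
\item[(B)] If $j<l$, the block $B_j$ is a restart, and $B_{j+1},\dots,B_l$ are exact, then the source of $B_l$ occurs in the run of $\M$.
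\end{itemize}

\begin{lemma}\label{lem:sound}
Suppose that a good word has only lossy blocks, or has only gainy blocks and these have bounded size. Then $\M$ accepts.
\end{lemma}

\begin{proof}
By (A), after the last $\grow$ block the sizes are monotone and bounded, hence eventually constant. By (A) again, all blocks from some point on are exact. Applying (B) to two $\rep$ blocks beyond that point shows that the run of $\M$ reaches $\acc$.
\end{proof}

\begin{lemma}\label{lem:bound}
If $\M$ halts, there is $N$ such that in every well-formed word with only lossy blocks, all blocks have size at most $N$.
\end{lemma}

\begin{proof}
Let $N\ge1$ exceed the sum of the counters throughout the run of $\M$. Suppose that $B_l$ is the first block of size greater than $N$. By (A), it is an exact $\grow$ block and $|B_{l-1}|=N$. As $N\ge1$, there is an earlier $\grow$ block; let $B_j$ be the last one. Then $N\ge|B_j|\ge\dots\ge|B_{l-1}|=N$, so $B_{j+1},\dots,B_l$ are exact. By (B), the source of $B_l$ occurs in the run of $\M$. But $B_l$ has $N$ non-fresh tokens and none has old colour $p$, so the counters in its source sum to $N$. This contradicts the choice of $N$.
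\end{proof}

\paragraph{The role of time.}
In a timed word over $\Sigma$, a token at position $i$ is \emph{linked} to a token at position $j>i$ if exactly one header lies between them and
\begin{equation}\label{eq:link}
t_j-t_i=1,\qquad 0<t_l-t_i<1\quad\text{for all }i<l<j.
\end{equation}
By \eqref{eq:link}, a token is linked to at most one later token, and at most one earlier token is linked to it. If $i$ is linked to $j$ and the new colour at $i$ equals the old colour at $j$, then $i$ is the \emph{parent} of $j$, and $j$ is the \emph{child} of $i$. An \emph{orphan} is a non-fresh token without a parent. Parenthood is a colour-preserving partial injection from each block to the next, so in a well-formed word:
\begin{itemize}
\item[(C)] If $B_k$ has no orphan, then $B_k$ is lossy. If every token of $B_{k-1}$ has a child, then $B_k$ is gainy.
\end{itemize}

A link can be followed by a deterministic one-clock automaton, which we call a \emph{tracker}. Started on a token, it resets its clock $x$ and remembers the new colour. It reads on while $0<x<1$, and gives up at the second header. At the first letter violating $0<x<1$ it stops. If that letter is a token, $x=1$, and one header has been read, the tracker has found the linked token, and it compares the colours.

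\paragraph{Honest words.}
Suppose that $\M$ does not reject. An \emph{honest word} is written block by block, while keeping a state and a list of colours, initially $s_0$ and the empty list. The next header starts in the current state, and it is
\begin{itemize}
\item a $\rep$ header, if the state is $\acc$;
\item otherwise a $\grow$ header, if the list contains no $p$;
\item otherwise the instruction enabled in the configuration given by the state and the list.
\end{itemize}
The old colours of the block are those of the list, in order, and its new colours become the next list. The state is updated according to the header. The only freedom is which suitable token an increment or a decrement recolours. The state and the list always describe a configuration in the run of $\M$, so the process never gets stuck. All its blocks are exact.

If the sizes in an honest word, or in a prefix of it, are at most $N$, its \emph{standard timing} puts the header of $B_k$ at time $k$ and the $j$th token of $B_k$ at time $k+\frac{j}{N+1}$. The $j$th token of $B_k$ is then the parent of the $j$th token of $B_{k+1}$, and there are no orphans.

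\begin{lemma}\label{lem:honest}
If $\M$ accepts, some honest word is good, has a standard timing, and with this timing is produced by a controller for Timer that ignores Monitor's letters.
\end{lemma}

\begin{proof}
Always recolour the leftmost suitable token. The sizes are bounded by Lemma~\ref{lem:bound}, so a standard timing exists. The list never shrinks and each $\grow$ block lengthens it, so there are finitely many such blocks. The run of $\M$ is finite, so there are infinitely many restarts. Hence the word is good. The next block, its delays, and the next state and list depend only on the current state and list, which range over a finite set. The sequence of letters and delays is therefore ultimately periodic, and a finite automaton can output it.
\end{proof}

\section{Monitor is the owner}\label{sec:monitor}

We prove Proposition~\ref{prop:main} when Monitor is the owner.

\paragraph{The timed game.}
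Timer's alphabet is $\Sigma$. Monitor has a single letter, so its only strategy is a controller. The \emph{offset} of a token of $B_k$ with timestamp $t$ is $t-k$. A good timed word \emph{drifts} if one can pick a token in every block from some block on, so that the offsets of the picked tokens are monotone and not eventually constant. Monitor wins if
\begin{quote}
Timer's word is not good, or has a token without a child, or drifts.
\end{quote}
Each of the three conditions is recognised by an $\NTA_1$. The first is $\omega$-regular. For the second, guess a token and check that its tracker does not find a child. For the third, guess the picked tokens and reset the clock at each of them. Check that $x\ge1$ at all of them after the first, or that $x\le1$ at all of them after the first. Visit an accepting location whenever the inequality is strict.

\paragraph{Correctness.}
If $\M$ accepts, Timer wins with the controller of Lemma~\ref{lem:honest}. Its word is good, every token has a child, and there is no drift because only finitely many offsets occur.

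Suppose that $\M$ rejects and that Timer wins some play. Then Timer's word is good, every token has a child, and there is no drift. Let $O_k$ be the set of offsets in $B_k$. A child has the same offset as its parent, so $O_1\subseteq O_2\subseteq\cdots$. By \eqref{eq:link}, the tokens of a block have distinct timestamps, so $|B_k|=|O_k|$.

If $\bigcup_kO_k$ were infinite, it would contain a strictly monotone sequence $o_1,o_2,\dots$. Choose $k_1<k_2<\cdots$ with $o_n\in O_{k_n}$, and pick the token of offset $o_n$ in each $B_k$ with $k_n\le k<k_{n+1}$. This would be a drift. So the sizes are bounded. By (C) all blocks are gainy, and Lemma~\ref{lem:sound} shows that $\M$ accepts, a contradiction. Hence Monitor wins every play. \qed

\section{Timer is the owner}\label{sec:timer}

We prove Proposition~\ref{prop:main} when Timer is the owner.

\paragraph{The timed game.}
Timer's alphabet is $\Sigma$, and Monitor's is $\{\ok,\alarm\}$. Timer wins if
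\begin{quote}
Timer's word is good, and Monitor's first alarm, if there is one, is not raised at an orphan.
\end{quote}
The first part is $\omega$-regular. The second says that there is no alarm, or that the first alarm is raised at a header, at a fresh token, or at the child of some token. For the last option, guess that token and run its tracker. So the condition is recognised by an $\NTA_1$.

\paragraph{Correctness.}
Monitor can find the first orphan with finitely many clocks.

\begin{lemma}\label{lem:controller}
If $\M$ halts, Monitor has a controller with the following property. Whenever Timer's word so far is a prefix of a well-formed word, and has no orphan before its last position, the controller answers $\alarm$ if and only if the last position is an orphan.
\end{lemma}

\begin{proof}
Take $N$ from Lemma~\ref{lem:bound}. The controller starts a tracker on each of the first $N$ tokens after every header. A tracker stops by the second header it meets, so at most $2N$ run at once, and $2N$ clocks suffice. The controller answers $\alarm$ exactly when it reads a non-fresh token that no tracker identifies as a child. This describes a deterministic timed automaton with outputs.

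Let $B_1,\dots,B_k$ be the blocks before the last header played. They have no orphans, so they are lossy by (C), and $|B_k|\le N$ by Lemma~\ref{lem:bound}. Thus every possible parent of the last position has been tracked, and the answer is right.
\end{proof}

If $\M$ accepts, Timer wins with the controller of Lemma~\ref{lem:honest}, whose word is good and has no orphans.

If $\M$ rejects, Monitor wins with the controller of Lemma~\ref{lem:controller}. Indeed, if Timer's word is good, then by (C) and Lemma~\ref{lem:sound} it has an orphan. The controller raises its first alarm at the first orphan. \qed

\medskip
This completes the proofs of Proposition~\ref{prop:main} and Theorem~\ref{thm:main}.

\section{Reachability winning conditions}\label{sec:reach}

We prove Theorem~\ref{thm:reach} by a reduction from halting. By adding a counter that is incremented after each original instruction, we may assume that $\M$ either halts or has an unbounded sum of counters.

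\paragraph{The timed game.}
The alphabets are those of Section~\ref{sec:timer}. A \emph{clash} is an orphan to which some token is linked, necessarily with the wrong colour. Let $V$ be the set of finite plays in which Timer's word is a prefix of a well-formed word, Monitor answers $\ok$ in all rounds before the last, and in the last round Monitor answers
\begin{quote}
$\alarm$ at a position that is not an orphan, or $\ok$ at a clash.
\end{quote}
Timer's winning condition is $\mathrm{Reach}(V)$. Non-orphans are recognised as before. Since at most one token is linked to a given one, a clash is recognised by guessing a token whose tracker finds a non-fresh token of the wrong colour. So $\mathrm{Reach}(V)$ is a reachability $\NTA_1$ language.

\paragraph{Correctness.}
Theorem~\ref{thm:reach} follows from Fact~\ref{fact} and the next lemma.

\begin{lemma}\label{lem:reach}
Monitor has a winning controller if and only if $\M$ halts. This holds in both the ordinary and the 1-resetting semantics.
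\end{lemma}

\begin{proof}
We start with the ordinary semantics. If $\M$ halts, use the controller of Lemma~\ref{lem:controller}. On a prefix of a well-formed word, all its answers up to and including its first alarm are right. So no conforming play has a prefix in $V$.

Suppose that $\M$ does not halt, and that Monitor has a winning controller with fewer than $m$ clocks. The sum of the counters is unbounded, so an honest word empties the pool again and again, and reaches a $\grow$ block of size $2m$. Continue it until the sum of the counters first equals $m$, say after the block $B_k$. During this last stretch let increments recolour only odd-numbered tokens, which is possible as there are $m$ of them. Then the $j$th token of $B_k$ has new colour $p$ if and only if $j$ is even.

Let Timer play $B_1\cdots B_k$ and the next header, with the standard timing for $N=2m$. There are no orphans, so the controller must answer $\ok$ throughout. That header is an instruction, so its block may begin with $(p,p)$. Let Timer next play this token at one of the times
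\[
u_j=k+1+\tfrac{j}{2m+1},\qquad 1\le j\le 2m .
\]
The $j$th token of $B_k$ is linked to it. It is therefore a clash if $j$ is odd, and is not an orphan if $j$ is even. The controller must answer $\alarm$ at $u_{2i-1}$ and $\ok$ at $u_{2i}$, for all $1\le i\le m$.

While the controller waits for this token, each of its clocks takes an integer value at most once in the time interval $(k+1,k+2)$. So one of the $m$ disjoint intervals $[u_{2i-1},u_{2i}]$ contains no moment at which a clock is an integer. The same guards hold at both ends of that interval, and the controller gives the same answer there, a contradiction.

For the 1-resetting semantics, replace \eqref{eq:link} by the requirement that $t_j-t_i$ is an integer and $t_l-t_i$ is not an integer for any $i<l<j$. The tracker now tests $x=0$ in place of $x=1$. Links still form a partial injection from each block to the next. Standard timings, also when extended by the token at time $u_j$, have the same links as before. These are the only properties of links used in (C), in Lemma~\ref{lem:controller} and in this section. Guards still change their truth value only when a clock is an integer, so the proof above applies unchanged.
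\end{proof}

\section{Conclusion}

Proposition~\ref{prop:main} says more than Theorem~\ref{thm:main}. For either owner, the games that Timer wins with a controller are recursively inseparable from those that Monitor wins with a controller. Synthesis is therefore undecidable for every class of strategies that contains the controllers. The argument does not need the games to be determined. It also does not use, or reprove, the separate results of \cite{LLPP26} on when a winning strategy can be replaced by a controller.

\end{document}
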